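\documentclass[12pt,reqno]{amsart}
\usepackage[textheight=21.8cm,textwidth=15.2cm,centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[An excess formula for nonlocal perimeters]
{An excess formula for nonlocal perimeters and a short proof of the calibration theorem}
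\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Cabr\'e shows that a set with an adapted foliation by sub and
supersolutions minimizes the nonlocal perimeter, gives conditions for it to be
the only minimizer, and provides a null-Lagrangian when the leaves are solutions.
We read these three statements off a single identity, whose proof consists of one
cancellation and one passage to the limit. The identity also shows that the
uniqueness statement must be restricted to dimensions $n\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^n$ is bounded and open, all sets and functions are
measurable, and $K$ is a kernel with
\begin{equation}\label{kernel}
K\geq 0,\qquad K(-z)=K(z),\qquad \int_{\R^n}\min(1,|z|)\,K(z)\,dz<\infty .
\end{equation}
Write $A^c=\R^n\setminus A$, $\Lc(A,B)=\int_A\int_B K(x-y)\,dy\,dx$, and
$\Pc(\Omega)=\Lc(\Omega,\Omega^c)$. The \emph{$K$-nonlocal perimeter} of a set $F$
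inside $\Omega$ is
\begin{equation}\label{per}
\Pc_\Omega(F)=\Lc(F\cap\Omega,F^c\cap\Omega)+\Lc(F\cap\Omega,F^c\cap\Omega^c)
+\Lc(F\cap\Omega^c,F^c\cap\Omega).
\end{equation}
The choice $K(z)=|z|^{-n-\alpha}$, $0<\alpha<1$, gives the fractional perimeter of
Caffarelli, Roquejoffre, and Savin~\cite{CRS}. Once a set $E$ is fixed, we call $F$ a
\emph{competitor} if $F\setminus\Omega=E\setminus\Omega$. A \emph{minimizer} is a
competitor of least perimeter, and uniqueness is meant up to null sets.

A classical way to show that a minimal surface is a minimizer is to place it in a
foliation whose leaves have mean curvature of the right sign. The nonlocal version of
this principle is due to Cabr\'e \cite[Theorem~2.4]{C}. There $E=\{\phi>0\}$, and the
level sets of $\phi$ have nonlocal mean curvature $H\leq0$ in $\Omega\cap E$ and $H\geq 0$
in $\Omega\setminus E$. His theorem has three parts: (a) $E$ is a minimizer; (b) under
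further assumptions it is the only one; (c) if $H=0$, a certain functional, the
calibration, takes the same value on all competitors.

In this note we obtain the three parts from the identity
\begin{equation}\label{intro}
\begin{split}
\Pc_\Omega(F)=\Pc_\Omega(E)&+\int_\Omega(\one_F-\one_E)\,H\,dx\\
&+\int_F\int_{F^c}\bigl(1-s(x,y)\bigr)K(x-y)\,dy\,dx,
\end{split}
\end{equation}
where $s(x,y)=\sign(\phi(x)-\phi(y))$ and $F$ is any competitor. To see where it comes
from, regard the perimeter as the mass of the rectangle $F\times F^c$, and split
$1=s+(1-s)$. Since $s$ is antisymmetric, its integral over $F\times F^c$ equals its
integral over $F\times\R^n$, which is additive in $F$. What is left, the \emph{excess},
is nonnegative and counts only the pairs that $F$ and $\phi$ order differently. The set
$E$ minimizes the additive part and the excess separately. Section~2 contains the
complete proof, which uses no result from the literature.

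Let us compare it with earlier proofs. In \cite{C} the perimeter is first bounded below
by the calibration. A second expression for the calibration, containing an exterior
term, is then derived by symmetrizing, splitting the domain, and applying dominated
convergence twice. Uniqueness requires returning to the equality case of the first
step and testing it on two families of thin strips between level sets. Here the
calibration plays no role in (a) or (b). The second expression and both uses of dominated
convergence disappear, no finiteness assumption is needed for \eqref{intro}, and a
single point replaces the strips.

The shortest proofs of (a) that we know are in the recent works on minimizing cones by
Novaga and Paolini \cite[Section~2]{NP}, Palatucci \cite[Section~2]{Pal}, and del Pino and
Wei \cite[Section~3]{DW}, all for the power kernel. They start from a pointwise
calibration inequality for $F$, subtract the corresponding equality for $E$, integrate by
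parts with a truncated kernel, and use monotone convergence. We keep their device of
subtracting before removing the truncation, which also appears in \cite[Section~3]{C}.
For (a) alone our saving over these arguments is modest. However, they end in an
inequality, which gives neither (c) nor uniqueness when $H=0$. Our computation is no
longer than theirs and discards nothing, so it serves for the whole theorem.

Section~3 applies \eqref{intro} to halfspaces. It shows that (b), which is stated in
\cite{C} with no condition on the dimension, is false for $n=1$. We therefore assume
$n\geq2$ in that part, and only there.

The ingredients have well known sources. The field $s$ and the use of its antisymmetry
are Cabr\'e's. Pagliari~\cite{Pag} found them independently for halfspaces, and in that case he
proved uniqueness by locating a threshold between $F$ and $F^c$, as we do. Splitting a cut
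into a flow and a residual capacity is standard in the theory of network flows
\cite{FF,KR}, and an ordering of the points is used in the same way in the greedy
algorithm of Edmonds~\cite{E}. The last term of \eqref{intro} is an analogue of the
Weierstrass excess; for a nonlocal Weierstrass field theory see Cabr\'e, Erneta, and
Felipe-Navarro \cite{CEF1,CEF2}. Our contribution is to reduce the full theorem to
\eqref{intro} and to prove this identity directly.

\section{The excess formula. Minimality and uniqueness}

We first recall the hypotheses of \cite{C}. For $\phi:\R^n\to\R$ and $\eps>0$, put
$$
s(x,y):=\sign(\phi(x)-\phi(y)),\qquad
H_\eps(x):=\int_{\{|x-y|\geq\eps\}}s(x,y)\,K(x-y)\,dy,
$$
with $\sign 0=0$. The integral converges absolutely by \eqref{kernel}.

\begin{definition}[{\cite[Definition~2.1]{C}}]\label{def}
The set $\Omega$ is \emph{foliated by sub and supersolutions adapted to $E$} if some
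$\phi:\R^n\to\R$ has the following properties:
\begin{itemize}
\item[(i)] $E=\{\phi>0\}$ up to a null set;
\item[(ii)] as $\eps\downarrow0$, $H_\eps$ converges a.e.\ in $\Omega$ and in $L^1(\Omega)$
to a function $H$;
\item[(iii)] $H\leq0$ a.e.\ in $\Omega\cap E$, and $H\geq0$ a.e.\ in $\Omega\setminus E$.
\end{itemize}
\end{definition}

\begin{remark}
None of the functionals below sees null sets, so we take $E=\{\phi>0\}$ exactly. The
topological hypothesis in Theorem~\ref{main}(b) refers to this representative, as it does
in the proof given in \cite{C}.
\end{remark}

Let $\mu$ be the measure $K(x-y)\,dx\,dy$ restricted to the pairs $(x,y)\in\R^n\times\R^n$
with at least one point in $\Omega$. Exchanging $x$ and $y$ preserves $\mu$ and changes the
sign of $s$. Definition \eqref{per} says that
$$
\Pc_\Omega(F)=\mu(F\times F^c).
$$
We define the \emph{excess} of $F$ by
$$
\Xc(F):=\int_{F\times F^c}(1-s)\,d\mu\in[0,+\infty].
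$$
Note that $s=1$ on $E\times E^c$. If $F$ is a competitor, the pairs of $F\times F^c$ with no
point in $\Omega$ lie in $E\times E^c$, and hence $\Xc(F)$ is the last term of
\eqref{intro}. Finally, the calibration of \cite{C} is defined, for competitors with
$\Pc_\Omega(F)<\infty$, by
\begin{equation}\label{cal}
\Cc_\Omega(F):=\int s(x,y)\bigl(\one_F(x)-\one_F(y)\bigr)\,d\mu=2\int_{F\times F^c}s\,d\mu .
\end{equation}

\begin{proposition}\label{prop}
Assume \eqref{kernel}, and (i) and (ii) of Definition~\ref{def}. Then every competitor $F$
satisfies
\begin{equation}\label{excess}
\Pc_\Omega(F)=\Pc_\Omega(E)+\int_\Omega(\one_F-\one_E)\,H\,dx+\Xc(F),
\end{equation}
where the value $+\infty$ is allowed on both sides.
\end{proposition}

From it we will deduce the main theorem of \cite{C}.

\begin{theorem}[Cabr\'e]\label{main}
Assume \eqref{kernel} and $\Pc(\Omega)<\infty$, and let $\Omega$ be foliated by sub and
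supersolutions adapted to $E$.

{\rm (a)} $E$ is a minimizer.

{\rm (b)} Suppose also that $n\geq2$, $K>0$, $\phi$ is continuous,
$\{\phi=0\}\cap\Omega$ is null, and that for some ball $B_R\supset\Omega$ the sets
$E\setminus\overline B_R$ and $(\overline E)^c\setminus\overline B_R$ are nonempty. Then $E$
is the only minimizer.

{\rm (c)} If $H=0$ a.e.\ in $\Omega$, then $\Cc_\Omega$ is a null-Lagrangian:
$\Cc_\Omega(F)=\Cc_\Omega(E)$ for every competitor $F$ on which it is defined.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop}]
Let $\mu_\eps$ be the restriction of $\mu$ to $\{|x-y|\geq\eps\}$. It is symmetric, and its
mass is at most $2|\Omega|\int_{\{|z|\geq\eps\}}K<\infty$. Thus
$\int_{F\times F}s\,d\mu_\eps=0$, and writing $1=s+(1-s)$ on $F\times F^c$ gives
$$
\mu_\eps(F\times F^c)=\int_{F\times\R^n}s\,d\mu_\eps+\int_{F\times F^c}(1-s)\,d\mu_\eps .
$$
The same holds for $E$, with last term equal to zero. We subtract the two equalities. Since
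$\one_F-\one_E$ vanishes outside $\Omega$, Fubini's theorem yields
\begin{equation}\label{trunc}
\mu_\eps(F\times F^c)=\mu_\eps(E\times E^c)+\int_\Omega(\one_F-\one_E)\,H_\eps\,dx
+\int_{F\times F^c}(1-s)\,d\mu_\eps .
\end{equation}
As $\eps\downarrow0$, the three terms containing $\mu_\eps$ increase to the corresponding
terms for $\mu$ by monotone convergence. The remaining one tends to the finite integral in
\eqref{excess}, by~(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) By (iii) we have $(\one_F-\one_E)H\geq0$ a.e.\ in $\Omega$, so \eqref{excess} gives
$\Pc_\Omega(F)\geq\Pc_\Omega(E)$. In particular,
$\Pc_\Omega(E)\leq\Pc_\Omega(E\setminus\Omega)\leq\Pc(\Omega)<\infty$.

\smallskip

(b) If $F$ is a minimizer, \eqref{excess} forces $\Xc(F)=0$. As $K>0$, this means that
$\phi(y)<\phi(x)$ for a.e.\ $(x,y)\in F\times F^c$, whence
\begin{equation}\label{order}
\esssup_{F^c}\phi\leq\essinf_F\phi .
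\end{equation}
The set $U=\R^n\setminus\overline B_R$ is connected and meets both $\overline E$ and its
complement, so it contains a boundary point $z$ of $\overline E$. This point lies in the
closures of the open sets $U\cap E\subset F$, where $\phi>0$, and
$U\setminus\overline E\subset F^c$, where $\phi\leq0$. By continuity,
$$
\essinf_F\phi\leq\phi(z)=0\leq\esssup_{F^c}\phi .
$$
Hence both sides of \eqref{order} are zero. Up to a null set, $F$ can then differ from $E$
only in $\{\phi=0\}\cap\Omega$, which is null.

\smallskip

(c) If $\Pc_\Omega(F)<\infty$, then \eqref{cal} and \eqref{excess} give
$\Cc_\Omega(F)=2\bigl(\Pc_\Omega(F)-\Xc(F)\bigr)=2\Pc_\Omega(E)$. This applies also to $F=E$.
\end{proof}

\begin{remark}
Part (c) extends to competitors of infinite perimeter if \eqref{cal} is read as a principal
value. Indeed, when $H=0$, \eqref{trunc} shows that
$\int_{F\times F^c}s\,d\mu_\eps\to\Pc_\Omega(E)$ for every competitor. Note also that the
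hypothesis $\Pc(\Omega)<\infty$ served only to ensure $\Pc_\Omega(E)<\infty$.
\end{remark}

The formula also describes all minimizers, in any dimension and with no continuity
assumption.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}(a), let $K>0$. A competitor $F$ is a minimizer if
and only if $H=0$ a.e.\ in $E\triangle F$ and, up to a null set, $F$ equals $\{\phi>t\}$ or
$\{\phi\geq t\}$ for some $t\in[-\infty,+\infty]$.
\end{corollary}

\begin{proof}
By \eqref{excess} and (iii), $F$ is a minimizer exactly when $H=0$ a.e.\ in $E\triangle F$ and
$\Xc(F)=0$. Both kinds of superlevel sets have zero excess. Conversely, let $\Xc(F)=0$ and
$t=\esssup_{F^c}\phi$. Then \eqref{order} holds, and so
$\{\phi>t\}\subset F\subset\{\phi\geq t\}$ up to null sets. The set $\{\phi=t\}$ cannot meet
both $F$ and $F^c$ in positive measure, because $1-s=1$ on pairs of its points.
\end{proof}

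\section{Halfspaces. A counterexample in dimension one}

Take $\phi(x)=x_n$, so that $E=\{x_n>0\}$. Since $K$ is even, $H_\eps\equiv0$ for all $\eps$,
and \eqref{intro} becomes
\begin{equation}\label{half}
\Pc_\Omega(F)=\Pc_\Omega(E)+2\int_F\int_{F^c}\one_{\{x_n<y_n\}}\,K(x-y)\,dy\,dx .
\end{equation}

Now let $n=1$ and $\Omega=(-1,1)$, and let $K>0$ satisfy \eqref{kernel}. Then
$\Pc(\Omega)=\int_\R\min(2,|z|)K(z)\,dz<\infty$, and $E=(0,\infty)$ meets every hypothesis of
Theorem~\ref{main}(b) except $n\geq2$. For $|t|<1$ the halfline $F_t=(t,\infty)$ is a
competitor for which the integral in \eqref{half} vanishes. Therefore all the sets $F_t$ are
minimizers. As a check, for $K(z)=e^{-|z|}$ direct integration gives
$\Pc_\Omega(F_t)=1-e^{-2}$, independently of $t$.

Thus the restriction $n\geq2$ in (b) cannot be removed. It enters through the connectedness of
the exterior of a ball, which the argument in \cite{C} uses tacitly.

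\end{document}
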